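# Resolution cycles for all homology classes of the space of long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelatt represented one homology class of the space of long knots in $\mathbb R^d$, $d$ even, by resolving singular knots with a triple point. We show that for every $d\ge4$, every integral class in the $k$-th Vassiliev filtration is represented by resolutions of singular knots of complexity at least $k$. This gives a basis of the rational homology. If the Lie words of an integral diagram cycle have length at most $(d+1)/2$, we realize it using only transverse singular knots of complexity exactly $k$, close to a family given by a closed formula. In particular, such a cycle survives the integral spectral sequence. Finally, we extend Pelatt's manifold to the whole first line off the diagonal, for every $d\geq4$.

## 1. Introduction

### 1.1. Previous results

Let $K$ be the space of long knots in $\mathbb R^d$, with $d\ge4$. Let $C_k$ be the normalized cochain complex of the cosimplicial group
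$$p\longmapsto H_{k(d-1)}\big(\mathrm{Conf}_p(\mathbb R^d)\times(S^{d-1})^p\big),$$
whose cofaces double a point along its vector. It is a row of the first page of Sinha's spectral sequence [Si].

The group $C_k^p$ is spanned by products of Lie words in $x_1,\dots,x_p$. A letter may carry a *star*, which denotes the class of its sphere. There are $k$ brackets and stars in all. We call $m=2k-p$ the *defect*, and give $C_k^p$ the degree $k(d-1)-p=k(d-3)+m$.

We use three known facts.

* **(F1)** The first page of Vassiliev's spectral sequence [V] for $H_*(K)$ is $\bigoplus_kH(C_k)$ [T1, Proposition 0.1].
* **(F2)** This spectral sequence collapses rationally at the first page [LTV, Theorem 1.1].
* **(F3)** Every class in $H(C_k)$ has a star-free representative [T1, T2]. In particular, $H(C_k)$ vanishes in defect $m\ge k\ge1$.

These facts do not produce families of knots. Cattaneo, Cotta-Ramusino and Longoni [CCL] realized defect zero by resolving double points. For $k=3$, $m=1$ and odd $d$, Sakai [Sa] used a Browder bracket. For even $d$, Pelatt [Pe], building on Longoni [Lo], realized
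$$\beta=[[x_1,x_4],x_3]\,[x_2,x_5]+[x_1,x_4]\,[[x_2,x_5],x_3]$$
by a manifold of resolutions and proved it nontrivial. For $d=4$ her theorem concerns closed knots and specially chosen isotopies. Further cycles arise from little discs operations [BC]. Botvinnik and Watanabe [BW] study an analogous realization problem for diffeomorphisms of discs.

Pelatt proposed that resolutions should represent all classes. I know of no earlier general construction in positive defect.

Integrally, the question is tied to Vassiliev's degeneration conjecture. Boavida de Brito and Horel [BH] prove that many differentials of Sinha's sequence vanish at odd primes. Marino and Salvatore [MS] find a nonzero differential mod 2 for $d=3$.

### 1.2. Definitions

Let $E$ be the Banach space of $C^1$ functions on $\mathbb R$ that tend to zero at infinity together with their derivative. A *long curve* is a map $f(t)=te_1+v(t)$ with $v\in E^d$. Put
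$$f[s,t]=\frac{f(t)-f(s)}{t-s},\qquad f[t,t]=f'(t),\qquad \mathrm{Ch}(f)=\{(s,t):s\le t,\ f[s,t]=0\}.$$
The elements of $\mathrm{Ch}(f)$ are the *chords* of $f$. Since $f[s,t]\to e_1$ at infinity, this set is compact, and the chords of nearby curves lie near it. Our model for $K$ is the open set of curves without chords. By [Pa] it is weakly equivalent to the usual space.

Write $f=(g,h)$. The *projection* $g$ lies in the space $\mathcal P$ of long curves in $\mathbb R^{d-1}$, and $h\in E$ is the *height*.

A *diagram* $y$ consists of finitely many disjoint finite *blocks* $B\subset\mathbb R$ with $|B|\ge2$, and finitely many *stars* $t\in\mathbb R$. We identify it with its set of chords: the pairs $s<t$ in a common block, and the pairs $(t,t)$ for stars. Its *rank*, or complexity, is
$$\sum_B(|B|-1)+\#\text{stars}.$$
This is the dimension of the span $\Lambda_y$ of the functionals $h\mapsto h[c]$, $c\in y$. The *marked points* of $y$ are the ends of its chords. Its *type* is its class up to increasing reparametrization.

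A *crossing datum* on $y$ is a nowhere zero function $\kappa=\operatorname{sign}h_\kappa[\cdot]$ on $y$, with $h_\kappa\in E$. Equivalently, it is a linear order on each block and a sign at each star. Let $A(y)$ be the free abelian group on crossing data. Reading orders as words, we have the subgroup
$$L(y)=\bigotimes_{B}\mathrm{Lie}(B)\otimes\bigotimes_{\text{stars}}\mathbb Z\big((+)-(-)\big)\subset A(y),$$
where $\mathrm{Lie}(B)$ is the group of multilinear Lie polynomials. By Lemma 4 below, $C_k^p$ is the sum of the $L(y)$ over types of rank $k$ with $p$ marked points.

A *singular knot* is a curve $f=(g,h)$ whose chords are isolated in $\mathrm{Ch}(g)$. Then $\mathrm{Ch}(f)$ is a diagram, and the rank of $f$ is its rank. We call $f$ *transverse* if it has no stars and, for each block $B$, the vectors $g'(t)$, $t\in B$, are linearly independent.

Let $\ell=\sum n_\kappa\kappa\in L(\mathrm{Ch}f)$ and let $\varepsilon>0$ be small. For a singular simplex $\sigma$ in $\mathcal P$ sufficiently close to $g$, we obtain an *elementary resolution chain* in $K$:
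$$\sum_\kappa n_\kappa\,(\sigma,\ h+\varepsilon h_\kappa).\tag{1}$$
Two families with the same projections and the same crossing signs are joined by the linear homotopy of heights. We identify such families. By Lemma 2 this does not change homology.

A *resolution cycle of order $k$* is a cycle that is a sum of chains (1) with $\operatorname{rank}f\ge k$. It is *pure* if every $f$ is transverse of rank exactly $k$. A resolution cycle of order $k$ has a *symbol* in $H(C_k)$, defined in Section 3, which records the Lie words at its rank $k$ singularities.

### 1.3. Results

Throughout, $d\ge4$ has either parity.

**Theorem A (all classes).**

1. A class in $H_*(K;\mathbb Z)$ has Vassiliev filtration at least $k$ if and only if it is represented by a resolution cycle of order $k$. The symbols of these cycles are exactly the permanent cycles in $H(C_k)$.
2. Every element of $H(C_k)$ has a positive integer multiple that is a symbol. Resolution cycles whose symbols form a basis of $\bigoplus_kH(C_k)\otimes\mathbb Q$ form a basis of $H_*(K;\mathbb Q)$.
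3. A resolution cycle has infinite order if its symbol does. If its symbol is nonzero, of defect $m$, and $k\le m+d-1$, then the cycle is nonzero in $H_*(K;\mathbb Z)$.

**Theorem B (pure integral cycles).** Let $z\in C_k$ be a star-free integral cycle of defect $m$ whose Lie words have length at most $r$. Suppose that
$$\text{(a)}\ \ d\ge2r-1,\qquad\text{or}\qquad\text{(b)}\ \ d\ge m+3.$$
Then $[z]$ is the symbol of a pure cycle. In particular, it is a permanent cycle over $\mathbb Z$. In case (a), the singular knots can be taken arbitrarily close to those given by formula (4).

Consequently, pure cycles generate $H_i(K;\mathbb Z)$ for all $i\le d(d-3)$.

Condition (a) bounds neither $k$ nor $m$, so survival there does not follow from counting degrees. For example, it covers every cycle made of double and triple points, for all $d\ge5$.

**Theorem C (manifolds).** Let $z\in C_k$ be any star-free integral cycle of defect one. The construction of Section 5 gives a closed oriented manifold $M_z$ with a map to $K$. It is glued from copies of
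$$(S^{d-2}\setminus4\text{ open discs})\times(S^{d-3})^{k-1}\qquad\text{and}\qquad(S^{d-3})^k\times[0,1].$$
For every choice of the connecting isotopies, its fundamental class is a pure cycle with symbol $[z]$.

For every even $d\ge4$, the class $[M_\beta]$ generates an infinite cyclic direct summand of $H_{3d-8}(K;\mathbb Z)$.

We do not prove integral degeneration in general. Outside the ranges of Theorem B, the cycles of Theorem A are not asserted to be pure or to have a closed formula.

## 2. The sheaf of crossing data

For a sheaf $\mathcal F$ of abelian groups on a space $T$, let $H_*(T;\mathcal F)$ be the homology of the complex
$$S_i(T;\mathcal F)=\bigoplus_{\sigma:\Delta^i\to T}\Gamma(\Delta^i,\sigma^*\mathcal F).$$
We use standard properties of compactly supported sheaf cohomology and of $\pi_!$, as in [I].

**Lemma 1.**

1. The functor $H_*(T;-)$ commutes with direct sums and has long exact sequences.
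2. If $\mathbb Z[\mathcal E]$ is the free abelian sheaf on an étale space $\mathcal E\to T$, then $H_*(T;\mathbb Z[\mathcal E])=H_*(\mathcal E)$.
3. We have $H_i(\mathbb R^n;\mathcal F)\cong H_c^{n-i}(\mathbb R^n;\mathcal F)$, compatibly with long exact sequences. This group vanishes if $\mathcal F$ is supported on a semialgebraic set of codimension greater than $i$.
4. If $T$ is a normed affine space and $T_1\subset T_2\subset\cdots$ are finite-dimensional affine subspaces with dense union, then $H_*(T;\mathcal F)=\operatorname{colim}H_*(T_N;\mathcal F)$.

*Proof.* Barycentric subdivision is chain homotopic to the identity by the usual formula. We may therefore replace $S_*$ by its colimit under subdivision. Over a compact simplex, a section that lifts locally lifts after subdivision, so the colimit is exact in $\mathcal F$. Compactness also gives the statement on direct sums.

A section of $\mathbb Z[\mathcal E]$ is locally a sum of sections of $\mathcal E$, and any relation among these holds locally by cancellation of equal terms. After subdivision this proves (2).

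Every sheaf on a normed affine space has a functorial left resolution by sums of sheaves $\mathbb Z_U$, with $U$ nonempty, open and convex. All the theories in (3) and (4) are homological $\delta$-functors that preserve sums; in (3) this uses $H_c^{n+1}=0$. On $\mathbb Z_U$ each is $\mathbb Z$ in degree zero, naturally for inclusions. So the two sides are universal $\delta$-functors with the same degree zero part. ∎

For $g\in\mathcal P$, let $\mathcal E_g$ be the set of functions $\kappa(g,h)=\operatorname{sign}h[\cdot]$ on $\mathrm{Ch}(g)$ with $(g,h)\in K$. The heights that give one function form a convex set. Since $K$ is open, two heights that give the same function at $g$ do so near $g$. Hence the local sections $g\mapsto\kappa(g,h)$ make $\mathcal E$ an étale space over $\mathcal P$, and $K\to\mathcal E$ is continuous. Put $\mathcal A=\mathbb Z[\mathcal E]$.

**Lemma 2.** $H_*(K)=H_*(\mathcal P;\mathcal A)$.

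*Proof.* The pullback of $K\to\mathcal E$ to a disc $D$ is an open subset of $D\times E$ with nonempty convex fibres. A partition of unity extends any section from $\partial D$ to $D$. So $K\to\mathcal E$ is a weak equivalence, and Lemma 1(2) applies. ∎

The chain (1) is now the simplex $\sigma$ with coefficient
$$R(f,\ell)=\sum n_\kappa\,\kappa(g,h+\varepsilon h_\kappa)\in\mathcal A_g.$$

Restricting crossing data to a diagram $y\subset\mathrm{Ch}(g)$ gives a map $\mathcal A_g\to A(y)$, written $a\mapsto a|_y$. Define
$$F^k_g=\{a\in\mathcal A_g:\ a|_y=0\text{ whenever }\operatorname{rank}y<k\}.$$
This is dual to the Varchenko–Gelfand filtration for hyperplane arrangements [VG]. Let $F^{k,p}_g\subset F^k_g$ consist of the elements that also vanish on all rank $k$ diagrams with fewer than $p$ marked points.

These groups form subsheaves. To see this, let $g_n\to g$, and let $y_n\subset\mathrm{Ch}(g_n)$ have a fixed type. After passing to a subsequence, the chords converge. Their limits generate a diagram $y\subset\mathrm{Ch}(g)$ with no greater rank and no more marked points. For a local section $a$ and large $n$, the element $a(g_n)|_{y_n}$ is the image of $a(g)|_y$ under the map that copies signs from the limit chords. So the vanishing conditions are open.

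**Lemma 3.** If $\mathrm{Ch}(g)$ is finite, then $F^k_g$ is spanned by the $R(f,\ell)$ with $\operatorname{rank}f\ge k$. Restriction gives an isomorphism
$$F^k_g/F^{k+1}_g\cong\bigoplus_{y\subset\mathrm{Ch}(g),\ \operatorname{rank}y=k}L(y).$$

*Proof.* For each diagram $y\subset\mathrm{Ch}(g)$, choose a height $h_y$ with $\mathrm{Ch}(g,h_y)=y$. Put $R_y(\ell)=R((g,h_y),\ell)$. Within each block of $\mathrm{Ch}(g)$, this multiplies the Lie words of $\ell$ and the remaining letters in the order given by $h_y$. By the Poincaré–Birkhoff–Witt theorem over $\mathbb Z$, the maps $R_y$ give an isomorphism $\bigoplus_yL(y)\cong\mathcal A_g$.

An element of $L(y)$ restricts to zero on every proper subdiagram. Indeed, the restriction factors through forgetting a star or through unshuffling a block into two nonempty parts, and Lie elements are primitive. Thus $R_y(\ell)|_{y'}=0$ unless $y\subset y'$, while $R_y(\ell)|_y=\ell$. Considering a minimal $y$ in the expansion of an element gives
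$$F_g^k=\bigoplus_{\operatorname{rank}y\ge k}R_yL(y).\qquad∎$$

The same argument shows that $L(y)$ is exactly the subgroup of $A(y)$ that vanishes on all proper subdiagrams. It also shows that $R(f,\ell)\in F^k$ for every singular knot of rank at least $k$.

## 3. Symbols and the proof of Theorem A

### 3.1. The space of diagrams

Let $Y_k$ be the space of diagrams of rank $k$. Each type with $p$ marked points is an open $p$-cell. A sequence of fixed type converges to $y$ when its marked points converge and the limit chords generate $y$. Thus $Y_k$ is a finite cell complex minus a base point, to which we collapse the faces where the rank drops or a point escapes to infinity. Its dimension is $2k$.

If $y'$ is near $y$, copying signs maps $A(y)$ to $A(y')$. It maps $L(y)$ into $L(y')$, because rank cannot increase in a limit. This defines a cellular sheaf $\mathcal L$ on $Y_k$. The spaces $\Lambda_y$ form a vector bundle. Let $o$ be the orientation system of $\Lambda\otimes\mathbb R^{d-1}$.

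**Lemma 4.** The cellular cochain complex computing $H_c^*(Y_k;\mathcal L\otimes o)$ is $C_k$.

*Proof.* Let $X_y$ be the space of linear maps $\Lambda_y\to\mathbb R^d$ that are nonzero on every chord. It is homotopy equivalent to $\prod_B\mathrm{Conf}_B(\mathbb R^d)\times\prod_{\rm stars}S^{d-1}$. By the standard description of the homology of configuration spaces, $C_k^p$ is the sum of the groups $H_{k(d-1)}(X_y)$ over types with $p$ marked points.

Split off the last coordinate as in Lemma 2. By Lemma 1(3), $H_{k(d-1)}(X_y)$ is the group of compactly supported sections of the sheaf of crossing data on $\mathrm{Hom}(\Lambda_y,\mathbb R^{d-1})$, twisted by $o_y$. This sheaf is constant along open rays, so such a section is supported at the origin. It is therefore an element of $A(y)$ that vanishes on all proper subdiagrams. Hence
$$H_{k(d-1)}(X_y)=L(y)\otimes o_y.$$
The class of $\ell$ is a ball about the origin with coefficient $\ell$.

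Represent this cycle by the 1-jets of a compact family of curves, and evaluate the family on a nearby diagram $y'$ with one more point. On configurations, this doubles a point along its tangent vector. On the ball, it transports the orientation and copies the signs. So the two differentials agree, being alternating sums of the same maps. ∎

### 3.2. Finite-dimensional approximations

Put
$$V_N=\{u(t)/(1+t^2)^N:\deg u<2N\},\qquad P_N=te_1+V_N^{d-1}.$$
The $V_N$ are nested. Their union is dense in $E$, by trigonometric approximation in the variable $2\arctan t$. Any Hermite interpolation problem with at most $2N$ conditions can be solved in $V_N$.

Call $g=(g_1,\dots,g_{d-1})\in P_N$ *bad* if the polynomial numerators of $g_1[s,t]$ and $g_2[s,t]$ have a common complex factor with a real zero. This condition is semialgebraic and does not depend on $N$. Let $P_N^\circ$ be the set of curves that are not bad. By Bézout's theorem, each of them has finitely many chords.

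**Lemma 5.** The bad set is closed and has codimension at least $N$.

*Proof.* Along a convergent sequence of bad curves, normalize the common factors and pass to a convergent subsequence. Their real zeros remain bounded. The limit is therefore a common factor with a real zero.

Now fix $g_1$. Its numerator has finitely many irreducible factors $q$ with a real zero. Since $g_1$ is nonconstant, $q$ is neither $s-t$ nor a polynomial in one variable. So the complex curve $q=0$ contains $N$ points $(s_j,t_j)$ whose $2N$ coordinates are distinct and different from $\pm i$. Divisibility by $q$ imposes the $N$ independent conditions $g_2(s_j)=g_2(t_j)$. ∎

From now on, $N$ is large compared with $d$, the ranks and the degrees under consideration. Put $n=\dim P_N$ and
$$Z=\{(y,g)\in Y_k\times P_N:\ y\subset\mathrm{Ch}(g)\},\qquad\pi(y,g)=g.$$
The map $Z\to Y_k$ is an affine bundle with fibre dimension $\nu=n-k(d-1)$ and orientation system $o$. We also write $\mathcal L$ for its pullback to $Z$.

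The bad set and its preimage in $Z$ have dimension at most $n-N+2k$. Deleting them does not change the groups $H_c^{n-i}$ below, and we do so freely.

**Proposition 6.**

1. $H_i(\mathcal P;F^k)=0$ for $i<k(d-3)$.
2. $H_*(\mathcal P;F^{k,p}/F^{k,p+1})=C_k^p$, concentrated in degree $k(d-1)-p$. The element $\ell\in L(y)$ is represented by a small disc with coefficient $\ell$, transverse to a smooth branch of the locus of projections containing a diagram of the type of $y$.
3. The connecting maps give the differential of $C_k$, and $H_*(\mathcal P;F^k/F^{k+1})=H(C_k)$.

*Proof.* On $P_N$ the sheaf $F^k$ is supported on $\pi(Z)$, which has codimension at least $k(d-3)$. Lemma 1 gives (1).

A local section $a$ of $F^k$ gives the section $(y,g)\mapsto a(g)|_y$ of $\mathcal L$. Its support is proper over the base. Indeed, suppose $g_j\to g$ and $a(g_j)|_{y_j}\ne0$. Along a subsequence the chords converge, and their limits must still have rank $k$, since $a(g)\in F^k_g$. So this subsequence converges in $Y_k$.

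We obtain a sheaf map $F^k\to\pi_!\mathcal L$. By Lemma 3 it induces an isomorphism
$$F^k/F^{k+1}\cong\pi_!\mathcal L\quad\text{over }P_N^\circ.\tag{2}$$
There $\pi$ has finite fibres, so $R\pi_!=\pi_!$. Consequently
$$H_i(P_N;F^k/F^{k+1})=H_c^{n-i}(Z;\mathcal L)=H_c^{k(d-1)-i}(Y_k;\mathcal L\otimes o).$$
The subsheaf $F^{k,p}$ corresponds to the open set of diagrams with at least $p$ marked points. Lemma 4 now gives the groups and differentials in (2) and (3), over $P_N$.

Let $Z_\tau$ be the part of $Z$ over one cell. The map $Z_\tau\to P_N$ is an immersion at a generic point: it suffices that $g''\ne0$ at stars, and that the tangents at the other marked points be nonzero and pairwise independent. A small open ball $Z'$ about such a point is a closed submanifold of a ball $U\subset P_N^\circ$.

The constant sheaf $L(y)$ on $Z'$, extended by zero, has homology $H_*(U,U\setminus Z';L(y))$. This is generated by a transverse disc with coefficients in $L(y)$. The inclusion $Z'\subset Z_\tau$ is an isomorphism on $H_c^*$, which proves the description by discs.

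The same discs are transverse in $P_{N+1}$. Passing from $N$ to $N+1$ is therefore an isomorphism on these groups, and Lemma 1(4) completes the proof. ∎

The *symbol* is the map
$$H_*(\mathcal P;F^k)\to H_*(\mathcal P;F^k/F^{k+1})=H(C_k).$$
By Lemma 2 and Proposition 6, the filtration $F^\bullet$ gives a convergent spectral sequence from $\bigoplus_k H(C_k)$ to $H_*(K)$.

**Proposition 7.** This is Vassiliev's spectral sequence.

*Proof.* Use the approximating space $W=P_N^\circ\times V_{N'}$, with $N'\gg N$. By semialgebraicity, the number of chords on $P_N^\circ$ is bounded. So $V_{N'}$ realizes all their crossing data and detects their ranks.

Vassiliev's resolution $\rho:\Sigma\to W$ has as fibre over $f$ the simplex with vertex set $\mathrm{Ch}(f)$. It is filtered by the unions $\Sigma_k$ of faces of rank at most $k$. His spectral sequence is obtained by applying $H_c^{\dim W-*}$ to the filtered complex of sheaves
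$$\mathcal C^0=\mathrm{fibre}(\mathbb Z_W\to R\rho_*\mathbb Z)\simeq\mathbb Z_{K\cap W},\qquad\mathcal C^k=R\rho_!\mathbb Z_{\Sigma\setminus\Sigma_{k-1}}[-1]\quad(k\geq1).$$

Let $q:W\to P_N^\circ$ be the projection and put $v=\dim V_{N'}$. Then $Rq_!\mathcal C^0[v]=\mathcal A$. The part of $\Sigma_k\setminus\Sigma_{k-1}$ over $g$ is a disjoint union, over the rank $k$ diagrams $y\subset\mathrm{Ch}(g)$, of spaces
$$\mathbb R^{v-k}\times(\text{the simplex on }y\text{ minus its faces of rank}<k).$$
By Folkman's theorem on geometric lattices [Fo], $H_c^*$ of the second factor is concentrated in degree $k-1$. It is free of rank $\prod_B(|B|-1)!=\operatorname{rank}L(y)$.

It follows that $Rq_!\mathcal C^k[v]$ is a subsheaf $G^k\subset\mathcal A$. Each stalk $G_g^k$ is a direct summand, of the same rank as $F^k_g$.

If $\operatorname{rank}y<k$, the map $\mathcal A_g\to A(y)$ is induced by restricting to the part of the resolution spanned by chords of $y$. That part lies in $\Sigma_{k-1}$, so the map kills $G^k_g$. Hence $G^k\subset F^k$, and equality follows. The two exact couples therefore agree. ∎

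**Proof of Theorem A.** Every class in $H_i(\mathcal P;F^k)$ is represented over some $P_N^\circ$. By Lemma 3, after subdivision it is a sum of chains (1) of rank at least $k$. Conversely, such chains have coefficients in $F^k$. Proposition 7 now gives (1).

By (F1) and (F2), all differentials vanish rationally. In each degree there are finitely many nonzero groups, all finitely generated. This gives (2) and the first assertion of (3).

For the last assertion, put $i=k(d-3)+m$. For $1\le j<k$, the part of $H(C_j)$ in degree $i+1$ has defect at least $m+d-2\ge k-1\ge j$. It vanishes by (F3). So does $H(C_0)$ in that degree. Hence $H_i(\mathcal P;F^k)\to H_i(K)$ is injective. ∎

## 4. Pure cycles

### 4.1. Transverse singularities

Suppose that the marked points of a star-free diagram $y$ lie in a finite collection of disjoint intervals. The *incidence graph* has the intervals and the blocks as vertices. Each marked point gives an edge from its interval to its block. Since $\operatorname{rank}y=\#\text{edges}-\#\text{blocks}$, the graph is a forest if and only if
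$$\operatorname{rank}y=\#\text{intervals}-\#\text{components}.\tag{3}$$

**Lemma 8.** Let $y\subset\mathrm{Ch}(g)$ be star-free of rank $k$, and suppose the tangents of $g$ are independent on each block. For $\tilde g$ near $g$, the chords of $\tilde g$ near $y$ form a star-free diagram $\tilde y$ of rank at most $k$. If its rank is $k$, then $\tilde y$ is near $y$ in $Y_k$.

*Proof.* Choose small intervals $J_t$ about the marked points. For $\tilde g$ near $g$ and any block $B$, vectors $\tilde g[a_t,b_t]$ with $a_t,b_t\in J_t$, $t\in B$, are independent. In particular, no chord has both ends in one interval.

Let $\tilde y$ record the coincidences between intervals belonging to the same block of $y$. A cycle in its incidence graph would give a closed polygon of nonzero secants, taken from distinct intervals of one block. This contradicts independence. So (3) holds. It gives $\operatorname{rank}\tilde y\le k$, with equality exactly when the components correspond to the blocks of $y$.

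For $\tilde g=g$ this forces $\tilde y=y$. Hence the chords of $\tilde y$ approach those of $y$ as $\tilde g\to g$, and in the case of equality their limits generate $y$. ∎

Let $f=(g,h)$ be transverse with diagram $y$ of rank $k$. The germ $R(f,\ell)$ has the following values at a nearby $\tilde g$.

* If $\operatorname{rank}\tilde y<k$, it is zero.
* Otherwise it is $R((\tilde g,\tilde h),\tilde\ell)$. Here $\tilde\ell\in L(\tilde y)$ is the image of $\ell$, and $\tilde h$ is any height near $h$ that is constant on the blocks of $\tilde y$.

So these germs span a subsheaf $\mathcal R^k\subset F^k$. Up to subdivision, pure cycles are the cycles with coefficients in $\mathcal R^k$.

### 4.2. A formula for the singular knots

Let $Y_k^{\le r}\subset Y_k$ be the open set of star-free diagrams whose blocks have size at most $r$, where $r\ge2$. We need singular knots that depend continuously on the diagram, including when multiple points merge.

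The idea is to encode each point of the knot by a probability measure on $\mathbb R$ with at most $r$ atoms. Classically, such a measure is determined by its first $2r-1$ moments.

**Proposition 9.** Suppose $d\ge2r-1$, and let $D\subset Y_k^{\le r}$ be compact. There is a continuous family of transverse singular knots $f_y$, $y\in D$, with $\mathrm{Ch}(f_y)=y$.

*Proof.* **Choice of scale.** Let $S$ be the set of marked points of $y$. Call the components of its open $\eta/2$-neighbourhood *strands*. We choose $\eta>0$ so that, for every $y\in D$, the incidence graph $\Gamma_y$ of blocks and strands is a forest with at most $r$ strands in each component.

To see that this is possible, take $y$ near a fixed $y_0$. By (3), the incidence graph of $y$ with small intervals about the marked points of $y_0$ is such a forest. For all small $\eta$, the graph $\Gamma_y$ arises from it by splitting interval vertices. The pieces of a split vertex lie in different components, so the required property persists. Compactness gives a uniform $\eta$.

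**The formula.** Choose $b$ so that $[-b,b]$ contains all strands. Let $\lambda$ be a smooth compactly supported function equal to $1$ on $[-b,b]$. Put
$$\gamma(t)=(t,\lambda(t)t^2,\dots,\lambda(t)t^d),\qquad\theta(t)=\int_0^t\operatorname{dist}(u,S)\,du.$$
The set where $\operatorname{dist}(u,S)<x$ has measure at most $4kx$. Integrating over $x$ gives $|\theta(s)-\theta(t)|\ge|s-t|^2/(8k)$.

Choose a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ exactly at $0$ and vanishes for $|x|\ge\eta^2/(32k)$.

A *route* from $t$ consists of distinct blocks $B_1,\dots,B_l$, with $l\ge0$, and points $a_j\ne b_j$ in each $B_j$. Put $b_0=t$. The *end* of the route is $b_l$, and its *weight* is
$$w=\prod_{j=1}^l\chi\big(\theta(a_j)-\theta(b_{j-1})\big).$$
Summing over all routes from $t$, define
$$f_y(t)=\frac{\sum w\,\gamma(b_l)}{\sum w}=\int\gamma\,d\mu_t,\qquad\mu_t=\frac{\sum w\,\delta_{b_l}}{\sum w}.\tag{4}$$
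The empty route has weight $1$, so $f_y$ is $C^1$. It equals $\gamma$ outside the strands. Its first coordinate maps $[-b,b]$ into itself and is the identity elsewhere. So any chord has both ends in $[-b,b]$, and we restrict attention to that interval.

**Multiple points.** If $w\ne0$, then $b_{j-1}$ and $a_j$ lie on the same strand for every $j$. The route is then a path without backtracking in $\Gamma_y$, so it is determined by its last strand. Hence $\mu_t$ has at most $r$ atoms, each coming from one route.

Suppose $f_y(s)=f_y(t)$. Then $\mu_s-\mu_t$ has at most $2r$ atoms and annihilates all polynomials of degree at most $2r-1$. By interpolation, $\mu_s=\mu_t$.

A route has weight $1$ exactly when it is empty, or $l=1$ and $a_1=t$. The atoms of greatest mass in $\mu_t$ are therefore the points of the block containing $t$, or just $t$ if it is unmarked. So $s=t$, or $s$ and $t$ lie in one block.

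Conversely, let $t\in B$. A route of nonzero weight from $t$ that uses $B$ begins with $B$ and has $a_1=t$. Thus the unnormalized measure is the sum, over all points of $B$, of the contributions of routes from that point that avoid $B$. This does not depend on $t\in B$.

**Tangents.** Fix $t_0$. Let $Q$ be the monic polynomial with simple zeros exactly at the atoms of $\mu_{t_0}$. It has degree at most $r$. Only the empty route has a moving end, and a weight that vanishes at $t_0$ has zero derivative there. Therefore
$$\frac{d}{dt}\Big|_{t_0}\int Q\,d\mu_t=\frac{Q'(t_0)}{\sum w}\ne0.$$
The integral is an affine function of $f_y(t)$, so $f_y$ is an immersion.

At a marked point we have $\theta'(t)=0$. All weights then have zero derivative, and $f_y'(t)=\gamma'(t)/\sum w$. Since $r\le d-1$, the projected tangents on each block are independent, by the Vandermonde determinant. Lemma 8 shows that the chords of $y$ are isolated among those of the projection.

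**Continuity in $y$.** Let $y_j\to y$, with all $y_j$ of one type. The term of each route converges in $C^1$. It remains to identify the limit of the sum.

By (3), the incidence graph $\Gamma'$ of the blocks of $y_j$ with the strands of $y$ is a forest. Routes with nonzero limiting weight are paths in $\Gamma'$. The forest $\Gamma_y$ is obtained from $\Gamma'$ by merging blocks whose points collide. In both forests, the paths from a given strand are indexed by the same set of last strands.

A path in $\Gamma'$ becomes the corresponding path in $\Gamma_y$ by deleting the visits to strands between consecutive blocks that merge. A block of $y$ meets each strand at most once. So each deleted visit has limiting length zero and contributes $\chi(0)=1$. The other factors and the end agree. Hence $f_{y_j}\to f_y$. ∎

### 4.3. Proof of Theorem B

Put $p=2k-m$ and $i=k(d-3)+m$. Then $n-i=\nu+p$.

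**Case (a).** The cycle $z$ defines a class in $H_c^p(Y_k^{\le r};\mathcal L\otimes o)$. This class comes from a relatively compact open subset $U$. Apply Proposition 9 to $\overline U$, and write $f_y=(g_y,h_y)$. Set
$$O=\{(y,g)\in Z:\ y\in U,\ \|g-g_y\|<\varepsilon\}.$$

For small $\varepsilon$ and $(y,g)\in O$, the curve $(g,h_y)$ is transverse with diagram exactly $y$. Indeed, its chords contain $y$, and by Lemma 8 and compactness they have rank at most $k$.

For large $N$, density and compactness make every fibre of $O\to U$ a nonempty open convex subset of the fibre of $Z$. Integration along these fibres gives
$$H_c^{\nu+p}(O;\mathcal L)\cong H_c^p(U;\mathcal L\otimes o).$$
So $z$ lifts to a class in $H_c^{n-i}(P_N^\circ;\pi_!(\mathcal L|_O))$.

Define a map on stalks by
$$\pi_!(\mathcal L|_O)\to\mathcal R^k,\qquad(y,g,\ell)\mapsto R((g,h_y),\ell).$$
At a nearby $\tilde g$, the germ $(y,g,\ell)$ has value $(\tilde y,\tilde g,\tilde\ell)$ if $\operatorname{rank}\tilde y=k$, and zero otherwise. Since $h_y$ is continuous in $y$, the description after Lemma 8 shows that this is a map of sheaves.

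Its composite with (2) is the map induced by the open inclusion $O\subset Z$. The image of our lift is therefore a pure cycle with symbol $[z]$. All its singular knots lie within $\varepsilon$ of the family $f_y$.

**Case (b).** Let $Z^{\rm tr}\subset Z$ be the open set where $y$ is star-free and the tangents on each block are independent. Over $P_N^\circ$, the map (2) restricts to a surjection $\mathcal R^k\to\pi_!(\mathcal L|_{Z^{\rm tr}})$.

Its kernel lies in $F^{k+1}$, so it is supported in codimension at least $(k+1)(d-3)\ge i$. The group $H_c^{n-i+1}$ of the kernel thus vanishes. Hence every class in $H_c^{\nu+p}(Z^{\rm tr};\mathcal L)$ lifts to a pure cycle.

The cycle $z$ defines a class on the open part $Z'\subset Z$ lying over star-free diagrams of defect at most $m$. Over a cell of defect $m'$, blocks have size at most $m'+2\le d-1$. Dependence of their tangents has codimension at least $d-m'-2$ in the fibre. Therefore
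$$\dim(Z'\setminus Z^{\rm tr})\le\nu+2k-d+2<\nu+p.$$
So the class of $z$ comes from $Z'\cap Z^{\rm tr}$, and it lifts to a pure cycle.

**The final assertion.** By (F3), a nonzero class of defect $m\ge d-2$ has $k\ge d-1$. Its degree is then at least $(d-1)(d-3)+d-2=d(d-3)+1$. In lower degrees, (F3) and case (b) realize every element of the first page. Induction along the finite filtration finishes the proof. ∎

## 5. Manifolds in defect one

We now prove Theorem C. The local pieces are those of Longoni and Pelatt [Lo, Pe].

Call a transverse singular knot *flat* if it consists of horizontal straight segments near each multiple point. A *bump function* is a smooth compactly supported function that is locally constant near the marked points.

### 5.1. Tori and cylinders

Let $f$ be flat with $k$ double points. Let $N_j\subset\mathbb R^d$ be the orthogonal complement of the tangent plane at the $j$-th double point. Choose small bump functions $\varphi_j$ whose values at the two ends of the $i$-th chord differ exactly when $i=j$. The family of knots
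$$f+\sum_j\varphi_ju_j,\qquad u_j\in S(N_j)\cong S^{d-3},$$
is a *resolution torus*.

After antipodal reparametrization, we may assume that all the nonzero differences are positive. Any two choices of the $\varphi_j$ are then connected by shrinking and linear interpolation.

Two such singular knots of the same type are isotopic through curves with exactly $k$ transverse double points. This follows from general position, since further singularities have codimension at least $d-2\ge2$. Any such isotopy can be deformed, relative to its ends, into one through flat knots. For this, use that the pair of Stiefel manifolds $(V_2(\mathbb R^d),V_2(\mathbb R^{d-1}))$ is 1-connected, and straighten near the double points.

Resolving along the isotopy gives a *cylinder* $(S^{d-3})^k\times[0,1]\to K$ between the two tori.

### 5.2. The main pieces

Write $z$ as a sum, with repetitions, of signed monomials
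$$\alpha=\pm[[x_a,x_b],x_c]\prod_{j=1}^{k-2}[x_{s_j},x_{t_j}].$$
For each summand choose a flat knot $f$ with this diagram. Let $w_a,w_b,w_c$ be the tangents at its triple point. Let $\bar w_a,\bar w_b$ be the normalized projections of $w_a,w_b$ to $w_c^\perp$.

Let $v$ range over $S(w_c^\perp)$ minus four small open round discs of radius $\rho$, centred at $\pm\bar w_a$ and $\pm\bar w_b$. Let $u$ range over $S(\langle w_a,w_b\rangle^\perp)$.

Choose bump functions $\varphi_b,\varphi_c$ equal to $1$ near the indicated marked point and $0$ near the others. Choose small bump functions $\varphi_j$ supported near one end of each remaining chord. Finally, choose a smooth function $\psi(v)$ that is $0$ near the discs about $\pm\bar w_a$, is $1$ near those about $\pm\bar w_b$, and is invariant under reflection of the vertical coordinate.

Define $M_\alpha\to K$ by
$$f+\varepsilon\varphi_cv+\varepsilon'\big(\varphi_b+\psi(v)\varphi_c\big)u+\sum_{j=1}^{k-2}\varphi_ju_j,\qquad0<\varepsilon'\ll\varepsilon\rho.$$
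Here $\varepsilon$ is chosen small first, then $\rho$, then $\varepsilon'$.

These curves are knots. The vector $u$ separates strands $a$ and $b$. The vector $v$ stays away from the planes $\langle w_a,w_c\rangle$ and $\langle w_b,w_c\rangle$, so it separates $c$ from both.

On each of the four boundary components, $v$ is a fixed multiple of $\bar w_a$ or $\bar w_b$ plus a vector ranging over a round sphere normal to the corresponding plane. So each component is a resolution torus.

### 5.3. The symbol

Each piece, cylinder and torus has $k$ spherical parameters. Reflecting their vertical coordinates gives $k$ commuting orientation-reversing involutions, which do not change the projection of the knot. They are compatible along boundaries, up to renumbering.

Triangulate the quotient by these involutions. The fundamental chain becomes a chain in $\mathcal P$ whose coefficient at a parameter $q$ is
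$$a(q)=\sum_{e\in\{\pm1\}^k}e_1\cdots e_k\ \kappa(g_q,h_{q,e}).$$

At a crossing near one of the original double points, the sign depends only on the corresponding $e_j$. At a crossing $ab$, it depends only on the sign belonging to $u$. At a crossing $ac$ or $bc$, the vertical part of $\varepsilon v$ dominates the $\varepsilon'$ terms, so it depends only on the sign belonging to $v$. All other crossing signs are independent of $e$.

Thus $a(q)=0$ unless every $e_j$ controls some crossing. When every $e_j$ does, Lemma 8 leaves two cases.

* The local crossings are $k$ double points. Then $a(q)$ is, up to sign, their elementary resolution.
* We are on a piece $M_\alpha$, and the horizontal parts of all spherical parameters vanish. Then $a(q)$ is the elementary resolution of $f$, with coefficient $\pm(abc-bac-cab+cba)=\pm[[a,b],c]$ at the triple point.

So all these chains are pure. The tori and cylinders have coefficients in $F^{k,2k}$, and the main pieces have coefficients in $F^{k,2k-1}$.

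At the single exceptional parameter of $M_\alpha$, the horizontal parts of $v,u,u_j$ are normal coordinates to the stratum of $f$. A small perturbation carries this transverse disc to one in some $P_N$. By Proposition 6(2), we can orient $M_\alpha$ so that its class in $C_k^{2k-1}$ is $\alpha$. In the same way, each oriented torus represents plus or minus its chord diagram in $C_k^{2k}$.

By Proposition 6(3), the classes of all the boundary tori add up to the differential of $z$, up to an overall sign. This sum is zero. Chord diagrams form a basis of $C_k^{2k}$, so the tori can be matched in pairs with opposite classes.

Join each pair by any cylinder. A cylinder preserves the class in $C_k^{2k}$, so the gluing is compatible with orientations. The result is a closed oriented manifold $M_z$, whose fundamental class is a pure cycle with symbol $[z]$.

### 5.4. Pelatt's class

Let $d$ be even. Write $\omega_{ij}$ for the standard anticommuting generators of the cohomology of configuration space. The alternating sum of the faces of $\omega=\omega_{13}\omega_{14}\omega_{25}$ is
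$$-\omega_{12}\omega_{13}\omega_{14}+\omega_{12}\omega_{13}\omega_{24}+\omega_{13}\omega_{14}\omega_{24}=-\omega_{13}\big(\omega_{12}\omega_{24}+\omega_{24}\omega_{14}+\omega_{14}\omega_{12}\big).$$
It vanishes by Arnold's relation. Hence $\omega$ defines an integer-valued functional on the defect one part of $H(C_3)$. It takes the value $\pm1$ on the first summand of $\beta$, and $0$ on the second.

By (F3), $H(C_j)$ vanishes in degrees $3d-8$ and $3d-7$ for $j\le2$. So $H_{3d-8}(K)=H_{3d-8}(\mathcal P;F^3)$. Composing the symbol with $\omega$ gives a homomorphism $H_{3d-8}(K;\mathbb Z)\to\mathbb Z$ that sends $[M_\beta]$ to $\pm1$. This completes the proof of Theorem C. ∎
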